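\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Global Fluctuations of $\beta$-Jacobi Ensembles from a Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the central limit theorem of Dumitriu
and Paquette for linear statistics $\sum_{i=1}^n f(\lambda_i)$ of the
$\beta$-Jacobi ensemble, for all $\beta>0$ and all $C^1$ functions $f$.

The only a priori estimate is a Poincar\'e inequality, which is read off from
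the leading monomial of a symmetric polynomial. Integration by parts then gives
the Gaussian limit and its Chebyshev covariance together. The argument also
covers the extremal choice of parameters that their theorem excludes.
\end{abstract}

\section{Introduction}

For many random matrix models, the sum of a smooth function over the spectrum
stays within a bounded distance of its mean, and the difference is
asymptotically Gaussian with no normalization. Such \emph{global fluctuations}
have been established by combinatorial, analytic and stochastic methods. This
paper gives an elementary treatment of them for the Jacobi ensemble.

Concretely, the $\beta$-Jacobi ensemble is the law of a point
$(\lambda_1,\ldots,\lambda_n)\in[0,1]^n$ with density
\begin{equation}\label{density}
w:=\frac1Z\prod_i \lambda_i^{\frac\beta2(n_1-n+1)-1}
(1-\lambda_i)^{\frac\beta2(n_2-n+1)-1}\prod_{i<j}|\lambda_i-\lambda_j|^\beta .
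\end{equation}
It describes the eigenvalues of the MANOVA matrices when $\beta=1,2,4$, and
those of a tridiagonal matrix for every $\beta>0$
\cite{KillipNenciu,EdelmanSutton}. For a real test function $f$ on $[0,1]$, the
object of study is the centered linear statistic
\[
X_f:=\sum_{i=1}^n f(\lambda_i)-\E\sum_{i=1}^n f(\lambda_i).
\]

Dumitriu and Paquette \cite{DP} proved that $X_f$ is asymptotically normal for
$f\in C^1[0,1]$ when $n_1$ and $n_2$ are proportional to $n$. They verify the
Wick formula by counting lattice paths in the tridiagonal model, express the
covariance as an integral, and diagonalize it by a double Laplace transform. A
log-Sobolev inequality then takes them from polynomials to $C^1$ functions,
following Anderson and Zeitouni \cite{AndersonZeitouni}. Borodin and Gorin
\cite{BorodinGorin} later obtained a multilevel theorem for polynomials from the
theory of Macdonald processes.

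A second family of methods starts from the density. Johansson \cite{Johansson}
analyzed the loop equations, that is, the identities produced by integration by
parts. This approach is developed in \cite{BorotGuionnet,BLS}, and the loop
equations of the Jacobi ensemble are studied in \cite{FRW}. The general theorems
of this kind begin with the equilibrium measure and with large deviation or
similar estimates, invert a singular integral operator, and require more than one
derivative of $f$.

Closest to our argument are the works that use a diffusion generator, an idea
going back to Cabanal-Duvillard \cite{CabanalDuvillard}. From Lambert, Ledoux
and Webb \cite{LLW} (see also \cite{Webb,AHMP}) we take the principle that
approximate eigenfunctions of the generator are nearly Gaussian. They show that
Chebyshev statistics are such eigenfunctions for the GUE; their general theorem,
for smooth potentials on the line, relies on eigenvalue rigidity. Nakano, Trinh
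and Trinh \cite{NTT} use the Jacobi diffusion, and the limiting spectral measure
weighted by $x(1-x)$, to diagonalize the covariance when $\beta$ is of order
$1/n$. There the Gaussian limit is first obtained from the tridiagonal model.

Finally, the spectrum of the Jacobi generator is classical
\cite{Lassalle,BakerForrester}. Its gap is recorded in \cite{ChanAshing}, and
the link with Poincar\'e inequalities is explained for the Hermite ensemble in
\cite{ChafaiLehec}. We include a direct proof of the small part of this theory
that we need.

\subsection{Our results}

We fix $\beta>0$ and let $n\to\infty$ in the following regime.

\begin{assumption}\label{assumption}
There are constants $p,q\geq1$ such that $n_1=pn$ and $n_2=qn$.
\end{assumption}

The limiting covariance depends on $p$ and $q$ only through the two points
\[
\lambda_\pm:=\left[\sqrt{\tfrac{p}{p+q}\bigl(1-\tfrac1{p+q}\bigr)}
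\pm\sqrt{\tfrac1{p+q}\bigl(1-\tfrac p{p+q}\bigr)}\right]^2,
\]
which lie in $[0,1]$ by the Cauchy--Schwarz inequality. With
$T_k(\cos\theta)=\cos k\theta$, the shifted Chebyshev polynomials and the
Chebyshev coefficients of $f$ are, for $k\ge1$,
\[
\Gamma_k(x):=2T_k\left(\frac{2x-\lambda_+-\lambda_-}{\lambda_+-\lambda_-}\right),
\qquad
\hat f(k):=\frac1{2\pi}\int_{\lambda_-}^{\lambda_+}
\frac{f(x)\Gamma_k(x)}{\sqrt{(\lambda_+-x)(x-\lambda_-)}}\,dx .
\]
The following is the main theorem of \cite{DP}, without its restriction $p+q>2$.

\begin{theorem}\label{clt}
Suppose that Assumption~\ref{assumption} holds. For each $d$, the vector
$(X_{\Gamma_1},\ldots,X_{\Gamma_d})$ converges in distribution to a vector of
independent centered normal variables, the $k$th of which has variance
$\frac2\beta k$. For each $f\in C^1[0,1]$, the statistic $X_f$ converges in
distribution to a centered normal variable of variance
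\[
\sigma_f^2:=\frac2\beta\sum_{k=1}^\infty k\,|\hat f(k)|^2<\infty .
\]
\end{theorem}

\begin{remark}
The boundary values of $p$ and $q$ need no separate treatment. In \cite{DP}, the
log-Sobolev constant of Section~4 degenerates when $p=1$ or $q=1$, and the case
$p=q=1$ is examined numerically in Section~6. For $\beta=2$ and polynomial $f$,
that case is due to Johansson \cite{JohanssonGroups}.
\end{remark}

Two observations make the proof short. First, the spectral gap of the generator
can serve as the only a priori estimate. It controls both the nonlinear term in
the loop equation and the passage to $C^1$ functions, and it requires no
convexity. Second, weighting the mean eigenvalue measure by $x(1-x)$ turns both
the loop equation and the linearized generator into those of the Hermite
ensemble, which the Chebyshev recurrence solves. As a result we use no matrix
model, no stochastic calculus and no prior knowledge of the limiting spectral
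distribution, and there is no covariance matrix to diagonalize afterwards. None
of the results cited above is assumed.

The proof has four steps.
\begin{itemize}
\item[Step 1.] Bound $\Var X_f$ using the spectral gap of the Jacobi operator
$\LL$ (Section~\ref{sec:poincare}).
\item[Step 2.] Show that $\LL X_{\Gamma_k}$ is close to $-kX_{\Gamma_k}$
(Section~\ref{sec:diagonal}).
\item[Step 3.] Deduce the theorem for polynomials by one integration by parts
(Section~\ref{sec:polynomial}).
\item[Step 4.] Pass to $C^1$ functions using Step 1
(Section~\ref{sec:extension}).
\end{itemize}

\subsection{Reparameterization}

As in \cite{DP}, it is convenient to replace $\beta,p,q$ by $\alpha,a,b$. Put
\[
N:=n_1+n_2,\qquad \alpha:=\frac2\beta,\qquad a:=\frac nN,\qquad b:=\frac{n_1}N,
\qquad c:=a+b-2ab,\qquad r:=\sqrt{a(1-a)b(1-b)} .
\]
Of these only $N$ depends on $n$. We have $0<r<1$ and $\lambda_\pm=c\pm2r$. We
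also write
\[
h(x):=x(1-x),\qquad \ell(x):=b-a-(1-2a)x,\qquad
Dg(x,y):=\frac{g(x)-g(y)}{x-y}.
\]
For a polynomial $g$, the divided difference $Dg$ is a symmetric polynomial with
$Dg(x,x)=g'(x)$, and
\begin{equation}\label{product}
D(hg)(x,y)=h(y)\,Dg(x,y)+(1-x-y)\,g(x).
\end{equation}
The empirical measure, its mean and its weighted mean are
\[
\rho:=\frac1N\sum_{i=1}^n\delta_{\lambda_i},\qquad m_n:=\E\rho,\qquad
d\nu_n:=h\,dm_n .
\]
Note that $\rho$ and $m_n$ have total mass $a$, and that
$\int f\,d\rho=\int f\,dm_n+X_f/N$.

For a random or deterministic quantity $Y$, we write $Y=O(1/n)$ if
$\E|Y|\le C/n$, where $C$ depends only on $\beta,p,q$ and the polynomials under
consideration. The norm $\|\cdot\|_\infty$ is taken over $[0,1]$.

\section{Poincar\'e Inequality for the Jacobi Ensemble}\label{sec:poincare}

The Jacobi operator acts on symmetric polynomials
$F(\lambda_1,\ldots,\lambda_n)$ by
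\[
\LL F:=\frac{\alpha}{Nw}\sum_i\partial_i\bigl(w\,h(\lambda_i)\,\partial_iF\bigr).
\]
Differentiating \eqref{density}, and grouping the pair $(i,j)$ with $(j,i)$,
gives
\begin{equation}\label{operator}
N\LL F=\sum_i\Bigl[\alpha h(\lambda_i)\partial_i^2F
+\bigl(N\ell(\lambda_i)+1-2\lambda_i\bigr)\partial_iF\Bigr]
+2\sum_{i<j}\frac{h(\lambda_i)\partial_iF-h(\lambda_j)\partial_jF}
{\lambda_i-\lambda_j}.
\end{equation}
Each numerator in the last sum vanishes when $\lambda_i=\lambda_j$. Hence $\LL F$
is again a symmetric polynomial, of degree at most $\deg F$.

\begin{lemma}
For every symmetric polynomial $F$ and every smooth function
$G:\mathbb{R}^n\to\mathbb{C}$,
\begin{equation}\label{parts}
-\E[G\,\LL F]=\frac\alpha N\,\E\sum_i h(\lambda_i)\,\partial_iF\,\partial_iG .
\end{equation}
In particular, $\E\,\LL F=0$.
\end{lemma}

\begin{proof}
As a function of $\lambda_i$, the product $h(\lambda_i)w$ has positive exponents
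at $0$, at $1$ and at each other $\lambda_j$. It is therefore absolutely
continuous and vanishes at both endpoints. Its derivative is integrable over
$[0,1]^n$, because $\int_0^1|x-y|^{\beta-1}dx\le2/\beta$ for $y\in[0,1]$. So we
may integrate the $i$th term of $wG\,\LL F$ by parts in $\lambda_i$, with no
boundary terms.
\end{proof}

\begin{proposition}\label{poincare}
For every $n$ and every $f\in C^1[0,1]$,
\[
\E X_f^2\le\alpha\int (f')^2\,d\nu_n\le\alpha\|f'\|_\infty^2 .
\]
\end{proposition}

\begin{proof}
By \eqref{parts}, $-\LL$ is self-adjoint for the inner product $\E[FG]$ on the
finite-dimensional space of symmetric polynomials of degree at most $d$. It thus
has an orthonormal eigenbasis containing the constant $1$. We claim that every
nonconstant eigenvector $F$ has eigenvalue at least $1$.

Order monomials lexicographically, with $\lambda_1$ the most significant
variable, and scale $F$ so that its leading term is
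$\lambda^\kappa=\prod_i\lambda_i^{\kappa_i}$. Since $F$ is symmetric and
nonconstant, $\kappa_1\ge1$. For $i<j$, the numerator in \eqref{operator} is
$-\kappa_i\lambda_i\lambda^\kappa$ plus lower terms, and the denominator has
leading term $\lambda_i$. The quotient is therefore $-\kappa_i\lambda^\kappa$
plus lower terms. The linear function $N\ell(x)+1-2x$ has slope $-(N-2n+2)$.
Consequently the coefficient of $\lambda^\kappa$ in $-N\LL F$ is
\[
\sum_{i=1}^n\kappa_i\bigl[\alpha(\kappa_i-1)+(N-2n+2)+2(n-i)\bigr].
\]
Every summand is nonnegative, and the first is at least $N$. This proves the
claim.

Expanding in the eigenbasis, we get $\Var F\le-\E[F\LL F]$ for every symmetric
polynomial $F$. For polynomial $f$, take $F=X_f$ and apply \eqref{parts} to
obtain the proposition. For $f\in C^1[0,1]$, keep $n$ fixed and approximate $f$
and $f'$ uniformly by a polynomial and its derivative.
\end{proof}

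\section{Diagonalizing the Jacobi Operator}\label{sec:diagonal}

\subsection{Linearization}

Applied to a linear statistic, $\LL$ produces a quadratic expression in $\rho$.
By Proposition~\ref{poincare}, only its constant and linear parts around $m_n$
matter.

\begin{lemma}\label{linearization}
We have $\int x\,dm_n=ab$. Moreover, for every polynomial $f$, with $g=f'$,
\begin{gather}
\LL X_f=X_{K_ng}+O(1/n),\quad\text{where}\quad
K_ng(x):=2\int Dg(x,y)\,d\nu_n(y)-(x-c)g(x),\label{linear}\\
\iint Dg(x,y)\,dm_n(x)\,d\nu_n(y)=(1-a)\int(x-b)\,g\,dm_n+O(1/n).\label{loop}
\end{gather}
\end{lemma}

\begin{proof}
For $F=X_f$, the last term of \eqref{operator} is
$\sum_{i\ne j}D(hg)(\lambda_i,\lambda_j)$. Adding and subtracting the diagonal
terms $D(hg)(x,x)=(1-2x)g(x)+h(x)g'(x)$ gives the exact identity
\begin{equation}\label{exact}
\LL X_f=N\iint D(hg)\,d\rho\,d\rho+N\int\ell g\,d\rho+(\alpha-1)\int hg'\,d\rho .
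\end{equation}
When $g=1$, the right side is $N(ab-\int x\,d\rho)$. It has mean zero, so
$\int x\,dm_n=ab$, and hence
\begin{equation}\label{mean}
\int(1-x-y)\,dm_n(y)=a(1-b-x).
\end{equation}

Now substitute $\rho=m_n+(\rho-m_n)$ in \eqref{exact}. The part quadratic in
$\rho-m_n$ is a fixed linear combination of the products $X_{x^i}X_{x^j}/N$, and
the random part of the last term is $(\alpha-1)X_{hg'}/N$. Both are $O(1/n)$, by
Proposition~\ref{poincare} and the Cauchy--Schwarz inequality. Thus
\[
\LL X_f=NB+(\alpha-1)\int g'\,d\nu_n+X_\psi+O(1/n),
\]
where, by \eqref{product} and \eqref{mean},
\begin{align*}
\psi(x)&:=2\int D(hg)(x,y)\,dm_n(y)+\ell(x)g(x)\\
&\phantom{:}=2\int Dg(x,y)\,d\nu_n(y)+\bigl[2a(1-b-x)+\ell(x)\bigr]g(x),\\
B&:=\iint D(hg)\,dm_n\,dm_n+\int\ell g\,dm_n\\
&\phantom{:}=\iint Dg(x,y)\,dm_n(x)\,d\nu_n(y)
+\int\bigl[a(1-b-x)+\ell(x)\bigr]g\,dm_n .
\end{align*}
The first bracket equals $c-x$, so $\psi=K_ng$. The second equals $(1-a)(b-x)$.
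Since $\LL X_f$ and $X_\psi$ have mean zero, the constant
$NB+(\alpha-1)\int g'\,d\nu_n$ is $O(1/n)$. This proves \eqref{linear}. It also
shows that $B=O(1/n)$, which is \eqref{loop}.
\end{proof}

\subsection{Chebyshev Polynomials as Approximate Eigenfunctions}

Let $U_k(c+2r\cos\theta):=\sin((k+1)\theta)/\sin\theta$, for $k\ge-1$, be the
shifted Chebyshev polynomials of the second kind; thus $U_{-1}=0$ and $U_0=1$.
Since $\Gamma_k(c+2r\cos\theta)=2\cos k\theta$, elementary trigonometry gives
\begin{equation}\label{chebyshev}
(x-c)U_{k-1}=r(U_k+U_{k-2}),\qquad \Gamma_k=U_k-U_{k-2},\qquad
r\Gamma_k'=kU_{k-1}\qquad(k\ge1).
\end{equation}
By the first identity, the formal series $S(x):=\sum_{k\ge0}U_k(x)z^k$ equals
$(1-z(x-c)/r+z^2)^{-1}$. Hence $r\,DS(x,y)=zS(x)S(y)$, that is,
\begin{equation}\label{divided}
r\,DU_k(x,y)=\sum_{i+j=k-1}U_i(x)U_j(y),
\end{equation}
where $i,j\ge0$. Finally, the $U_k$ are orthogonal for the semicircle measure
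\[
d\nu:=\frac1{2\pi}\sqrt{(\lambda_+-x)(x-\lambda_-)}\,
\mathbf{1}_{[\lambda_-,\lambda_+]}\,dx=\frac{2r^2}\pi\sin^2\theta\,d\theta,
\qquad \int U_jU_k\,d\nu=r^2\delta_{jk}.
\]

\begin{proposition}\label{eigen}
For every polynomial $\phi$ and every $k\geq1$,
\[
\int\phi\,d\nu_n=\int\phi\,d\nu+O(1/n)
\qquad\text{and}\qquad
\LL X_{\Gamma_k}=-kX_{\Gamma_k}+O(1/n).
\]
\end{proposition}

\begin{proof}
Put $u_k:=r^{-2}\int U_k\,d\nu_n$. The first assertion amounts to
$u_k=\delta_{k0}+O(1/n)$ for all $k\ge0$.

Take $g=x$ in \eqref{loop}. Since $(x-b)x=(1-b)x-h(x)$, we find
\[
ar^2u_0=(1-a)\bigl[ab(1-b)-r^2u_0\bigr]+O(1/n),
\]
so $u_0=1+O(1/n)$. Next take $g=h\phi$ in \eqref{loop}. By \eqref{product} with
$x$ and $y$ exchanged, and by \eqref{mean}, the left side is
$\iint D\phi\,d\nu_n\,d\nu_n+\int a(1-b-x)\phi\,d\nu_n$. As
$(1-a)(x-b)-a(1-b-x)=x-c$, we arrive at the Hermite loop equation
\[
\iint D\phi\,d\nu_n\,d\nu_n=\int(x-c)\,\phi\,d\nu_n+O(1/n).
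\]
For $\phi=U_k$ with $k\ge0$, by \eqref{chebyshev} and \eqref{divided}, it reads
\[
u_{k+1}=\sum_{i+j=k-1}u_iu_j-u_{k-1}+O(1/n).
\]
If $u_j=\delta_{j0}+O(1/n)$ for all $j\le k$, then the sum and $u_{k-1}$ are both
$\delta_{k1}+O(1/n)$, so $u_{k+1}=O(1/n)$. The first assertion follows by
induction.

For the second, \eqref{chebyshev} and \eqref{divided} give
\[
K_n\Gamma_k'=k\Bigl[2\sum_{i+j=k-2}u_jU_i-U_k-U_{k-2}\Bigr]
=-k\Gamma_k+2k\sum_{i+j=k-2}(u_j-\delta_{j0})U_i .
\]
Insert this in \eqref{linear}, and note that each $X_{U_i}$ is bounded in $L^2$
by Proposition~\ref{poincare}.
\end{proof}

\section{Polynomial Fluctuations}\label{sec:polynomial}

We now turn the eigenfunction relation into a differential equation for the
characteristic function, as is usual in Stein's method.

\begin{proposition}\label{polynomial}
For every polynomial $f$ and every $s\in\mathbb{R}$, we have
$\E e^{\ii sX_f}\to e^{-\sigma_f^2s^2/2}$.
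\end{proposition}

\begin{proof}
Up to an additive constant, $f=\sum_{k=1}^dt_k\Gamma_k$ with $t_k=\hat f(k)$.
Put $\tilde f:=\sum_{k=1}^d(t_k/k)\Gamma_k$. Propositions~\ref{poincare}
and~\ref{eigen} give
\[
X_f=-\LL X_{\tilde f}+O(1/n),\qquad
\alpha\int hf'\tilde f'\,d\rho=\alpha\int f'\tilde f'\,d\nu+O(1/n)
=\sigma_f^2+O(1/n),
\]
where the last equality uses $\int\Gamma_j'\Gamma_k'\,d\nu=k^2\delta_{jk}$. Let
$\varphi_n(s):=\E e^{\ii sX_f}$, and apply \eqref{parts} with $F=X_{\tilde f}$
and $G=e^{\ii sX_f}$. Uniformly for $s$ in a bounded set,
\[
\varphi_n'(s)=\ii\,\E[GX_f]
=-s\,\E\Bigl[G\cdot\alpha\int hf'\tilde f'\,d\rho\Bigr]+O(1/n)
=-s\sigma_f^2\varphi_n(s)+O(1/n).
\]
So the derivative of $e^{\sigma_f^2s^2/2}\varphi_n(s)$ tends to zero locally
uniformly. Since $\varphi_n(0)=1$, the proposition follows.
\end{proof}

\section{Extension to Continuously Differentiable Test Functions}
\label{sec:extension}

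What remains is the standard approximation argument, as in
\cite{AndersonZeitouni,DP}.

\begin{proof}[Proof of Theorem~\ref{clt}]
For $f=\sum_{k=1}^dt_k\Gamma_k$ we have $\sigma_f^2=\alpha\sum_kkt_k^2$. The
statement about $(X_{\Gamma_1},\ldots,X_{\Gamma_d})$ therefore follows from
Proposition~\ref{polynomial} and L\'evy's continuity theorem.

Let $f\in C^1[0,1]$. Integrating by parts in
$\hat f(k)=\frac1\pi\int_0^\pi f(c+2r\cos\theta)\cos k\theta\,d\theta$ gives
$k\hat f(k)=r^{-1}\int f'U_{k-1}\,d\nu$. By Bessel's inequality in $L^2(\nu)$,
\[
\sigma_f^2\le\alpha\sum_{k\ge1}k^2|\hat f(k)|^2\le\alpha\int(f')^2\,d\nu
\le\alpha\|f'\|_\infty^2 .
\]
Choose polynomials $f_j$ with $\|f'-f_j'\|_\infty\to0$. Since
$f\mapsto\sigma_f$ is a seminorm, the last bound shows that
$\sigma_{f_j}\to\sigma_f$. By Proposition~\ref{poincare}, for every $n$,
\[
\bigl|\E e^{\ii sX_f}-\E e^{\ii sX_{f_j}}\bigr|\le|s|\,\E|X_{f-f_j}|
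\le|s|\sqrt\alpha\,\|f'-f_j'\|_\infty .
\]
Let $n\to\infty$, using Proposition~\ref{polynomial}, and then let
$j\to\infty$. We obtain $\E e^{\ii sX_f}\to e^{-\sigma_f^2s^2/2}$ for every real
$s$, as required.
\end{proof}

\end{document}
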